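\documentclass{article}

\usepackage[a4paper, total={5.5in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of ill-posedness for a quasilinear wave equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\emph{Ohlmann showed that a model quasilinear wave equation in two space dimensions has no local solution for certain small data in $\dot H^{11/4}(\ln H)^{-\beta}\times \dot H^{7/4}(\ln H)^{-\beta}$, $\beta>1/2$. We give a short proof, made of an energy estimate on a cone and an integration by parts against a quadratic polynomial. It needs no characteristics, no explicit solution and no estimate of a fractional norm of the solution. It also covers every $\beta>0$.}

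\section{Introduction}

This note is about the regularity that the data must have for a quasilinear wave equation
\begin{equation}\label{general}
\sum_{i,j=0}^n G^{ij}(u,\partial u)\,\partial_i\partial_j u=F(u,\partial u),\qquad (t,x)\in[0,T[\,\times\R^n,
\end{equation}
to have a local solution. Here $\partial_0=\partial_t$, the functions $G^{ij}$ and $F$ are smooth, and $(G^{ij})$ is near the Minkowski metric.

Bahouri and Chemin \cite{BC} and Tataru \cite{T} used Strichartz estimates to go below the regularity required by the energy method. In low dimensions, the reference result is due to Smith and Tataru. We recall it for context only.

\begin{theorem}[\cite{ST}]
Suppose that $G^{ij}=G^{ij}(u)$ and $F=\sum q^{ij}(u)\partial_iu\,\partial_ju$. Then \eqref{general} is locally well-posed in $H^s\times H^{s-1}$ for $s>7/4$ if $n=2$, and for $s>(n+1)/2$ if $n=3,4,5$.
\end{theorem}

If the metric depends on $\partial u$, one differentiates the equation and these indices increase by one. They become $3$ for $n=3$ and $11/4$ for $n=2$. Lindblad \cite{L} proved that the first is sharp, by means of the model problem
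\begin{equation}\label{model}
\left\{
\begin{aligned}
&\Box u=(Du)D^2u,\\
&(u,\partial_tu)_{|t=0}=(f,g),
\end{aligned}
\right.
\qquad\text{where }\ \Box=\partial_t^2-\Delta,\quad D=\partial_1-\partial_t .
\end{equation}
Ohlmann \cite{O1} treated \eqref{model} for $n=2$, with a logarithmic loss of order $\beta>1/2$, and studied perturbations of it in \cite{O2}. His proof solves a regularized plane wave problem by characteristics, locates the focusing point in a domain of dependence, bounds a fractional norm of the solution from below, and glues rescaled copies together. An, Chen and Yin \cite{ACY1,ACY2} use plane wave shock formation for two-dimensional elastic waves, compressible Euler and MHD. In \cite{ACY1} ill-posedness is stated in $H^{11/4}$ itself, in the sense of smooth data whose norms and lifespans tend to zero. Liu and Wang \cite{LW} treat semilinear analogues.

We prove the following form of Ohlmann's theorem.

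\begin{theorem}\label{main}
There is a compactly supported function $h$ on $\R^2$, which belongs to $\dot H^{7/4}(\ln H)^{-\beta}$ for all $\beta>0$ and to $H^s$ for all $s<7/4$, with the following property. Let $\delta>0$, $T>0$ and $(f,g)=(0,-\delta h)$. Then, for any $\beta>0$, \eqref{model} has no solution with
\begin{equation}\label{class1}
(u,\partial_tu)\in C\big([0,T[\,;\dot H^{11/4}(\ln H)^{-\beta}\times\dot H^{7/4}(\ln H)^{-\beta}\big),
\end{equation}
and, for any $0<\lambda<3/4$, it has no solution with
\begin{equation}\label{class2}
(u,\partial_tu)\in C\big([0,T[\,;\dot H^{11/4-\lambda}\times\dot H^{7/4-\lambda}\big).
\end{equation}
\end{theorem}

Since $\delta$ is arbitrary, the data are as small as we like. The main theorem of \cite{O1} is the case where $\beta>1/2$ and $\lambda$ is small. It is stated there for proper solutions, whereas we exclude all distributional solutions in these classes. We make no claim about the endpoint $\beta=0$.

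The ingredients of the proof have a history. Concentrating the data on parabolic regions of size $\eps\times\sqrt\eps$, as in Knapp's example, is already the basis of \cite{L,O1}. Playing finite speed of propagation against a weighted average of the solution near the front is the method of Sideris \cite{S} and Rammaha \cite{R} for blow-up in compressible fluids. Estimating such an average with one test function and Young's inequality is the method of Mitidieri and Pohozaev \cite{MP}. Korpusov and Mikhailenko \cite{KM} applied the latter to instantaneous blow-up for the Khokhlov--Zabolotskaya equation, which is the equation that $Du$ satisfies in null coordinates. Our contribution is a test function with which these methods detect the index $11/4$. No result from the works above is used in the proof.

\subsection*{Notations}

We write $\hat f(\xi)=\int f(x)e^{-2i\pi x\cdot\xi}dx$, and $\nabla$ is the gradient in $x$. The norms are those of \cite{O1}:
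\[
\|f\|_{\dot H^s}=\big\||\xi|^s\hat f\big\|_{L^2},\qquad
\|f\|_{\dot H^s(\ln H)^{-\beta}}=\Big\|\frac{|\xi|^s}{(1+|\ln|\xi||)^{\beta}}\,\hat f\Big\|_{L^2}.
\]
Elements of the homogeneous spaces have locally integrable Fourier transforms, as in \cite{BCD}.

Solutions are real-valued and are understood in the sense of distributions. This means that $t\mapsto(u,\partial_tu)(t)$ is continuous with values in $\mathcal D'(\R^2)^2$, that it equals $(f,g)$ at $t=0$, and that
\begin{equation}\label{weak}
\Box u=\tfrac12D\big((Du)^2\big)\quad\text{in }\mathcal D'(\,]0,T[\,\times\R^2).
\end{equation}
In the classes \eqref{class1} and \eqref{class2}, $Du$ is continuous (see Lemma \ref{reg}). So the right-hand side of \eqref{weak} is well defined, and it equals the pointwise product $(Du)D^2u$ whenever $D^2u$ is locally integrable.

\section{Strategy and preliminary results}\label{strategy}

Set $v=Du$ and $w=\partial_2u$. Since $\Box u=-(\partial_t+\partial_1)v-\partial_2w$ and $Dw=\partial_2v$, equation \eqref{weak} gives two conservation laws,
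\begin{align}
\partial_t\big(v-\tfrac12v^2\big)+\partial_1\big(v+\tfrac12v^2\big)+\partial_2w&=0,\label{law1}\\
\partial_tw-\partial_1w+\partial_2v&=0.\label{law2}
\end{align}
For the data of Theorem \ref{main}, we have $v=\delta h$ and $w=0$ at $t=0$.

The following picture motivates the proof. In a plane wave, $v$ travels with speed $(1+v)/(1-v)$. A positive bump of height $A\eps$, placed at distance $\eps$ behind the front $x_1=t$, should therefore overtake the front in a time of order $1/A$. Dispersion is too slow to prevent this if the bump has width $\sqrt\eps$ in $x_2$. We build $h$ from such bumps, with $A\to\infty$, in Section \ref{data}. In Section \ref{front} we show that a solution cannot cross the front. In Section \ref{blowup} we deduce a bound on $A$, which is a contradiction.

We first record the only consequence of \eqref{class1} and \eqref{class2} that we need.

\begin{lemma}\label{reg}
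Let $u$ be a solution satisfying \eqref{class1} or \eqref{class2}. Then $v$ and $w$ are continuous. If $v(0,0)=0$, there is $0<r<\min(1,T)$ such that, on the space-time box $Q=[0,r]\times[-2r,2r]^2$,
\[
|v|\le\tfrac12\qquad\text{and}\qquad v,w\in C(Q)\cap H^1(Q).
\]
\end{lemma}

\begin{proof}
Let $U$ be one of $\partial_tu,\partial_1u,\partial_2u$. Then $t\mapsto m\hat U(t)$ is continuous in $L^2$, where $m(\xi)$ is $|\xi|^{7/4}(1+|\ln|\xi||)^{-\beta}$ or $|\xi|^{7/4-\lambda}$. Split $U$ at the frequency $|\xi|=1$. The high frequency part is continuous in time with values in $H^\sigma$ for some $\sigma>1$, and $H^\sigma\subset C_b\cap H^1$. The low frequency part has a gradient that is continuous in $(t,x)$, by the Cauchy--Schwarz inequality and $\int_{|\xi|<1}|\xi|^2m^{-2}d\xi<\infty$. As this part is also continuous in time in $\mathcal D'$, it is itself continuous in $(t,x)$. Hence $v,w$ are continuous and $\nabla v,\nabla w\in L^2_{loc}([0,T[\,\times\R^2)$.

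Choose $r$ so small that $|v|\le1/2$ on $Q$. By \eqref{law1} and \eqref{law2}, the functions $z=v-\frac12v^2$ and $w$ also have their time derivatives in $L^2(Q)$, so they lie in $H^1(Q)$. So does $v=1-\sqrt{1-2z}$, because $1-2z\ge1/4$.
\end{proof}

A function in $C(Q)\cap H^1(Q)$ is a limit of smooth functions, both uniformly and in $H^1$ (dilate and mollify). We may therefore apply to $v$ and $w$ the product rule, and the divergence theorem on convex subdomains of $Q$.

\section{Construction and control of the initial condition}\label{data}

For $0<\eps\le1$, let
\[
P_\eps=\{x\in\R^2:\ x_2^2-\eps<x_1<0\}.
\]
Fix a nonnegative $\phi\in C_c^\infty(P_1)$ with $\int\phi(x)(1+x_1-x_2^2)\,dx=1$, and put
\[
\phi_\eps(x)=\eps\,\phi\Big(\frac{x_1}{\eps},\frac{x_2}{\sqrt\eps}\Big),\qquad
h=\sum_{j\ge1}j\,\phi_{\eps_j},\qquad \eps_j=e^{-2^j}.
\]
The function $\phi_\eps$ is supported in $P_\eps\subset P_1$, and the series converges uniformly. So $h$ is continuous, nonnegative and compactly supported, and it vanishes for $x_1\ge0$. Keeping only the $j$-th term and changing variables, we get
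\begin{equation}\label{lower}
\int_{P_{\eps_j}}h(x)\,(\eps_j+x_1-x_2^2)\,dx\ \ge\ j\,\eps_j^{7/2}.
\end{equation}

\begin{proposition}\label{norm}
We have $h\in H^s$ for all $s<7/4$, and $h\in\dot H^{7/4}(\ln H)^{-\beta}$ for all $\beta>0$.
\end{proposition}

\begin{proof}
From $\hat\phi_\eps(\xi)=\eps^{5/2}\hat\phi(\eps\xi_1,\sqrt\eps\,\xi_2)$ and $|\xi|\le\eps^{-1}|(\eps\xi_1,\sqrt\eps\,\xi_2)|$, we obtain
\begin{equation}\label{scaling}
\|\phi_\eps\|_{\dot H^s}\le\eps^{7/4-s}\|\phi\|_{\dot H^s},\qquad s\ge0.
\end{equation}
This gives the first claim. For the second, the two cases $|\xi|\ge\eps_j^{-1/2}$ and $|\xi|<\eps_j^{-1/2}$ show that
\[
\frac{|\xi|^{7/4}}{(1+|\ln|\xi||)^\beta}\le2^{-\beta(j-1)}|\xi|^{7/4}+\eps_j^{-7/8}.
\]
By \eqref{scaling} with $s=7/4$ and $s=0$, it follows that
\[
\|h\|_{\dot H^{7/4}(\ln H)^{-\beta}}\le\sum_{j\ge1}j\Big(2^{-\beta(j-1)}\|\phi\|_{\dot H^{7/4}}+\eps_j^{7/8}\|\phi\|_{L^2}\Big)<\infty.\qedhere
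\]
\end{proof}

\section{Vanishing of the solution ahead of the front}\label{front}

From now on we assume, for a contradiction, that $u$ is a solution with data $(0,-\delta h)$ satisfying \eqref{class1} or \eqref{class2}. Since $h(0)=0$, Lemma \ref{reg} provides $r$ and $Q$. The next result is the classical energy argument for finite speed of propagation. We give it in full because $u$ is not smooth.

\begin{proposition}\label{speed}
We have $v=w=0$ on $\{0\le t\le x_1\le r,\ |x_2|\le r\}$.
\end{proposition}

\begin{proof}
Multiply \eqref{law1} by $v$, multiply \eqref{law2} by $w$, and add. This gives $\partial_te+\nabla\cdot p=0$ in $Q$, where
\[
e=E-\tfrac13v^3,\qquad p=\big(\tfrac12(v^2-w^2)+\tfrac13v^3,\ vw\big),\qquad E=\tfrac12(v^2+w^2).
\]
Note that $|p|\le E+\frac13|v|^3$.

By continuity, it suffices to treat a point $(t_0,a)$ with $0<t_0<a_1\le r$ and $|a_2|\le r$. Set $c=a_1/t_0>1$ and $\eta=(c-1)/(c+1)$. Wherever $|v|\le\eta$, we have
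\begin{equation}\label{flux}
e\ge(1-\eta)E\qquad\text{and}\qquad|p|\le(1+\eta)E\le ce .
\end{equation}
For $0\le\tau\le t_0$, consider the truncated cone
\[
K_\tau=\{(t,x):\ 0\le t\le\tau,\ |x-a|\le c(t_0-t)\}\subset Q.
\]
Its base $K_0$ lies in $\{x_1\ge0\}$, so $v=w=0$ on $K_0$. Let $\tau$ be the largest number in $[0,t_0]$ such that $v=w=0$ on $K_\tau$, and suppose that $\tau<t_0$. By uniform continuity, $|v|\le\eta$ on $K_{\tau'}$ for some $\tau'\in\,]\tau,t_0[$.

For $0<\theta\le\tau'$, integrate $\partial_te+\nabla\cdot p=0$ over $K_\theta$. The base contributes nothing. The outward flux through the lateral surface is a positive multiple of $ce+p\cdot\frac{x-a}{|x-a|}$, which is nonnegative by \eqref{flux}. So the integral of $e$ over the top of $K_\theta$ is at most $0$, and \eqref{flux} forces $E=0$ there. Thus $v=w=0$ on $K_{\tau'}$, against the choice of $\tau$. Hence $\tau=t_0$, and $v,w$ vanish at the vertex $(t_0,a)$.
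\end{proof}

\section{Blow-up at $t=0^+$}\label{blowup}

\begin{proposition}\label{upper}
For every $0<\eps\le r^2$,
\[
\delta\int_{P_\eps}h(x)\,(\eps+x_1-x_2^2)\,dx\ \le\ \frac9r\,\eps^{7/2}.
\]
\end{proposition}

\begin{proof}
We use a parabola that moves slightly faster than the front. Let
\[
c=1+\frac\eps r,\qquad \rho(t,x)=\eps+x_1-ct-x_2^2,\qquad \Omega=\{t>0,\ x_1<t,\ \rho>0\}.
\]
The set $\Omega$ is convex. We have the identity
\[
\rho+(t-x_1)+\frac{\eps t}{r}+x_2^2=\eps,
\]
and on $\Omega$ the four terms on the left are nonnegative. Hence, on $\Omega$,
\begin{equation}\label{size}
0<\rho<\eps,\qquad0<t-x_1<\eps,\qquad0<t<r,\qquad x_2^2<\eps.
\end{equation}
In particular $\Omega\subset Q$ and $|\Omega|\le2r\eps^{3/2}$.

The boundary of $\Omega$ consists of the base $\{0\}\times P_\eps$, a part on which $\rho=0$, and a part on which $x_1=t$. On the last one, $v=w=0$ by Proposition \ref{speed}. So if we multiply \eqref{law1} by $\rho$ and \eqref{law2} by $x_2\rho$, and integrate by parts over $\Omega$, only the base can give a boundary term. There $v=v_0:=\delta h$ and $w=0$, and we find
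\begin{align*}
\int_{P_\eps}\big(v_0-\tfrac12v_0^2\big)\rho(0,x)\,dx&=\int_\Omega\Big[(c-1)v-\frac{c+1}2v^2+2x_2w\Big]\,dx\,dt,\\
0&=\int_\Omega\Big[(c+1)x_2w-(\rho-2x_2^2)v\Big]\,dx\,dt.
\end{align*}
The second identity eliminates $w$ from the first:
\begin{equation}\label{key}
\int_{P_\eps}\big(v_0-\tfrac12v_0^2\big)\rho(0,x)\,dx=\int_\Omega\Big[bv-\frac{c+1}2v^2\Big]\,dx\,dt,
\end{equation}
where $b=c-1+\frac2{c+1}(\rho-2x_2^2)$. By \eqref{size}, $|b|\le\eps/r+2\eps\le3\eps/r$ on $\Omega$. The integrand on the right of \eqref{key} is at most $bv-v^2\le b^2/4$, so the right-hand side is at most
\[
\frac{9\eps^2}{4r^2}\cdot2r\eps^{3/2}=\frac9{2r}\,\eps^{7/2}.
\]
On the left, $0\le v_0\le1/2$ gives $v_0-\frac12v_0^2\ge\frac12v_0$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $h$ has the stated regularity by Proposition \ref{norm}. If a solution existed, then \eqref{lower} and Proposition \ref{upper} with $\eps=\eps_j$ would give $\delta j\le9/r$ for all large $j$. This is impossible.
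\end{proof}

\begin{remark}
The obstruction is local. The proof shows that these data admit no solution for which $\partial u$ is continuous and $\nabla\partial u$ is square integrable in a neighborhood of the origin in $\{t\ge0\}$.
\end{remark}

\end{document}
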